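\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}

\title{A short proof of the critical weak-disorder limit\\ for directed polymers on hierarchical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Clark's limit theorem for the partition functions of directed polymers on diamond hierarchical graphs with bond disorder, in the critical window of the marginally relevant case. The proof applies Lindeberg's replacement argument to a single step of the hierarchical recursion. The second-order errors add up exactly to the difference of the new variances, while the third-order error contracts. This replaces the partial linearization, the intermediate scales, and the Stein analysis of the original argument. The variance and moment estimates that we need are also proved here. As a by-product, the rate of convergence in the Wasserstein-$2$ metric under $\alpha$-sharp regularity improves from $n^{-\upsilon}$, $\upsilon<\alpha/9$, to $n^{-\alpha/2}$.
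\end{abstract}

\section{Introduction}\label{SecIntro}

A \textit{directed polymer in a random environment} is a random path whose law is reweighted by independent impurities, with a coupling strength set by the inverse temperature $\beta$. When every $\beta>0$ alters the large-scale behavior of the path, the disorder is called \textit{relevant}, and one can look for a nontrivial limit by sending $\beta$ to zero as the system grows. Such limits are most delicate for \textit{marginally relevant} models, where $\beta$ must be tuned within a narrow critical window. The $(2+1)$-dimensional lattice polymer is one such model. Another is the polymer on diamond hierarchical graphs with equal branching and segmenting numbers.

For the hierarchical model, Clark~\cite{ClarkMoments} located the critical window and showed that all integer moments of the partition function converge in it. These moments grow too quickly for the method of moments to apply. He established convergence in law in~\cite{Clark}, through a multiscale approximation and an extension of Stein's method.

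In this article we prove that theorem by a direct contraction argument. One step of the hierarchical recursion combines $b^2$ independent inputs, and at weak disorder each input has a coefficient close to $1/b$. A third-order discrepancy between two input laws is therefore multiplied by about $b^2\cdot b^{-3}=1/b$. A second-order discrepancy is not damped, but it can be carried along without any loss, because it obeys the same recursion as the difference of the variances. Lemma~\ref{LemSwap} makes these two statements precise. We compare this approach with earlier work in Section~\ref{SecDiscussion}, once the theorem has been stated.

\section{The setup and the main result}\label{SecSetup}

\subsection{Diamond graphs and their partition functions}

Fix $b\in\{2,3,\ldots\}$. The graph $D_0$ is a single edge joining two roots. The graph $D_{n+1}$ joins its roots by $b$ parallel branches, each made of $b$ copies of $D_n$ in series. Let $E_n$ be the edge set of $D_n$, and let $\Gamma_n$ be the set of directed paths from the first root to the second. Then $|E_n|=b^{2n}$, and each edge lies on a fraction $b^{-n}$ of the paths.

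Let $\{\omega_e\}_{e\in E_n}$ be independent copies of a random variable $\omega$ with mean zero, variance one, finite cumulants $\tau:=\E[\omega^3]$ and $\tau':=\E[\omega^4]-3$, and $\lambda(\beta):=\log\E[e^{\beta\omega}]<\infty$ for $\beta\geq0$. The normalized partition function is
\begin{equation}\label{Partition}
W_n^\omega(\beta)\,:=\,\frac{1}{|\Gamma_n|}\sum_{p\in\Gamma_n}\prod_{e\in p}\exp\{\beta\omega_e-\lambda(\beta)\}\,.
\end{equation}
For a probability law $\mu$ on $\R$, define
\begin{equation}\label{DefT}
T\mu\,:=\,\text{the law of}\quad\frac1b\sum_{i=1}^b\prod_{j=1}^bW_{i,j}\,,\qquad\text{where the $W_{i,j}$ are i.i.d.\ with law $\mu$.}
\end{equation}
By the construction of the graphs, a path average of the form~(\ref{Partition}) whose edge weights are i.i.d.\ with law $\mu$ has law $T^n\mu$. If $\mu$ has mean one and variance $x$, then $T\mu$ has mean one and variance
\[
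M(x)\,:=\,\frac{(1+x)^b-1}{b}\,.
\]

\subsection{The critical window}

Put $\kappa:=\sqrt{2/(b-1)}$ and $\eta:=\frac{b+1}{3(b-1)}$. For $r\in\R$, consider any inverse temperatures $\beta_{n,r}\geq 0$ with
\begin{equation}\label{Beta}
\beta_{n,r}\,=\,\frac{\kappa}{\sqrt n}-\frac{\kappa^2\tau}{2n}+\frac{\kappa(\eta\log n+r)+\kappa^3\big(\frac54\tau^2-\frac7{12}\tau'-\frac12\big)}{2n^{3/2}}+o\big(n^{-3/2}\big)\,.
\end{equation}
A Taylor expansion, recorded in Appendix~\ref{AppBeta}, shows that one edge weight then has variance
\begin{equation}\label{VarScale}
x_{n,r}+o\big(n^{-2}\big)\,,\qquad\text{where}\qquad x_{n,r}\,:=\,\kappa^2\Big(\frac1n+\frac{\eta\log n+r}{n^2}\Big)\,.
\end{equation}
The function $R$ in the next lemma was introduced in~\cite{ClarkMoments}. We construct it in Section~\ref{SecVar}.

\begin{lemma}[Variance function]\label{LemVar}
There is a strictly increasing convex function $R:\R\to(0,\infty)$ such that
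\begin{enumerate}[(i)]
\item $M(R(r))=R(r+1)$ for all $r\in\R$;
\item $|r|R(r)\to\kappa^2$ as $r\to-\infty$;
\item $M^n(x_{n,r})=R(r)+O(n^{-1}\log^2n)$ as $n\to\infty$, uniformly for $r$ in bounded sets.
\end{enumerate}
\end{lemma}

A sequence of the form~(\ref{VarScale}) can be written as $x_{n,r_n}$ with $r_n\to r$, so its image under $M^n$ tends to $R(r)$. In particular, the variance of $W_n^\omega(\beta_{n,r})$ tends to $R(r)$.

\subsection{The limit theorem}

The following is the main theorem of~\cite{Clark}, numbered 2.7 there. We include in it the existence of the limiting moments, which~\cite{Clark} takes from~\cite{ClarkMoments}.

\begin{theorem}[Clark]\label{ThmMain}
There are probability laws $\{L_r\}_{r\in\R}$ on $[0,\infty)$, depending only on $b$, such that under the scaling~(\ref{Beta})
\[
W_n^\omega(\beta_{n,r})\quad\Longrightarrow\quad L_r\qquad\text{as }n\to\infty\,.
\]
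They form the only family of laws on $\R$ with properties (I)--(IV), in which $\mathbf W_r$ has law $L_r$.
\begin{enumerate}[(I)]
\item $\E[\mathbf W_r]=1$ and $\textup{Var}(\mathbf W_r)=R(r)$.
\item For each integer $m\geq3$, the limit $R^{(m)}(r):=\lim_{n}\E\big[(W_n^\omega(\beta_{n,r})-1)^m\big]$ exists, is finite, and equals $\E\big[(\mathbf W_r-1)^m\big]$.
\item $\sqrt{-r}\,(\mathbf W_r-1)\Longrightarrow\mathcal N(0,\kappa^2)$ as $r\to-\infty$.
\item $L_{r+1}=TL_r$.
\end{enumerate}
\end{theorem}

\section{Further discussion}\label{SecDiscussion}

The only earlier proof of Theorem~\ref{ThmMain} known to us is the one in~\cite{Clark}. It introduces three intermediate generations, partially linearizes the recursion between them, and replaces two resulting sums by Gaussian variables. One replacement uses the zero bias transformation. The other needs a two-variable Stein equation, because the sum being replaced is not independent of the remaining terms. An $L^2$ stability estimate then carries the errors through the last $N$ generations, at the cost of a factor of up to $N^2$. The proof below has none of these steps. The error it tracks shrinks as it passes through the generations, so two models can be compared directly, with no Gaussian intermediary. Clark and Lochridge~\cite{CL} use the convergence theorem of~\cite{Clark} as an input for the model with disorder on the vertices. That model requires a separate variance analysis, and we do not treat it here.

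Our tools are classical. The replacement argument is Lindeberg's~\cite{Lindeberg}; see~\cite{MOO} for its use with multilinear polynomials. For laws of equal variance, the quantity $d$ of Section~\ref{SecTwoLemmas} is Zolotarev's ideal metric of order three~\cite{Zolotarev}. Contracting that metric is a standard method for distributional recursions~\cite{NR}, and the same mechanism underlies renormalization proofs of the central limit theorem~\cite{Ott}. Goldstein~\cite{Goldstein} obtained geometric rates of normal approximation for other hierarchical recursions.

On the $(2+1)$-dimensional lattice, Caravenna, Sun, and Zygouras~\cite{CSZ} constructed the critical stochastic heat flow by combining coarse-graining with a Lindeberg principle to show that the laws form a Cauchy sequence. Tsai~\cite{Tsai} characterized the flow by axioms involving four moments, applying Lindeberg's method directly to its increments. His argument is the closest in spirit to ours, since it also avoids chaos expansions and uses low moments at all scales in place of all moments at one scale. What we add is the observation that the hierarchical recursion satisfies a closed one-step inequality, valid even for unequal variances, and that the whole theorem follows from it.

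The two supporting lemmas also have precedents. Our proof of Lemma~\ref{LemVar} is the usual construction of a Fatou coordinate at a parabolic fixed point~\cite[\S10]{Milnor}, shortened by concavity; the variable $\kappa^2/x$ already appears in~\cite{ClarkMoments}. Lemma~\ref{LemMom} is a uniform version of an induction on uncentered moments that is used for the site-disorder model in~\cite[Section~14]{Clark}.

\section{Notation and organization}

\noindent\textbf{Notation:} We write $\mu(f):=\int f\,d\mu$, use $\|\cdot\|$ for the supremum norm, and denote the Wasserstein-$2$ distance by $\rho_2$. Let $\mathcal P$ be the set of laws on $\R$ with mean one and finite third absolute moment. For $\mu\in\mathcal P$, let $v(\mu)$ be the variance and let $a_m(\mu):=\int|x|^m\mu(dx)$. Powers of $T$ and $M$ denote iterates. The map $M$ is an increasing convex homeomorphism of $[0,\infty)$, so its negative powers are also defined.\medskip

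\noindent\textbf{Article organization:}
\begin{itemize}
\item Section~\ref{SecReform} states a more general convergence result, Theorem~\ref{ThmUniv}.
\item Section~\ref{SecProof} states two further lemmas and deduces Theorems~\ref{ThmMain} and~\ref{ThmUniv}.
\item Section~\ref{SecLemmas} proves the three lemmas.
\item Section~\ref{SecRate}, which is not needed for the main theorem, gives the rate of convergence.
\item Appendix~\ref{AppBeta} checks~(\ref{VarScale}).
\end{itemize}

\section{Reformulation in terms of sequences of laws}\label{SecReform}

For $\mu\in\mathcal P$ and $m\in\N$, Jensen's inequality gives
\begin{equation}\label{Basic}
1=a_0(\mu)\leq a_1(\mu)\leq a_2(\mu)\leq\cdots\qquad\text{and}\qquad a_m(T\mu)\leq a_m(\mu)^b\,.
\end{equation}
Thus $T$ maps $\mathcal P$ into itself. We also have $a_2(\mu)=1+v(\mu)$ and $v(T\mu)=M(v(\mu))\geq v(\mu)$. By the continuous mapping theorem, $T$ is weakly continuous on the set of all laws on $\R$.

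\begin{definition}\label{DefCrit}
A sequence $(\mu_n)$ in $\mathcal P$ is \textit{$r$-critical} if $v(T^n\mu_n)\to R(r)$ and $a_3(\mu_n)\to1$.
\end{definition}

\begin{remark}\label{RemShift}
If $(\mu_n)$ is $r$-critical and $k\geq 0$, then $(\mu_{n+k})_n$ is $(r-k)$-critical, because
\[
v(T^n\mu_{n+k})\,=\,M^{-k}\big(v(T^{n+k}\mu_{n+k})\big)\,\longrightarrow\,M^{-k}(R(r))\,=\,R(r-k)\,.
\]
\end{remark}

\begin{remark}\label{RemPolymer}
Let $\mu_n$ be the law of $\exp\{\beta_{n,r}\omega-\lambda(\beta_{n,r})\}$, so that $W_n^\omega(\beta_{n,r})$ has law $T^n\mu_n$. For every $m$ we have $a_m(\mu_n)=\exp\{\lambda(m\beta_{n,r})-m\lambda(\beta_{n,r})\}\to1$. Together with~(\ref{VarScale}) and Lemma~\ref{LemVar}, this shows that $(\mu_n)$ is $r$-critical.
\end{remark}

\begin{theorem}[Universality]\label{ThmUniv}
For every $r$-critical sequence $(\mu_n)$, we have $\rho_2(T^n\mu_n,L_r)\to0$.
\end{theorem}

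\section{Convergence and uniqueness}\label{SecProof}

\subsection{A replacement inequality and a moment bound}\label{SecTwoLemmas}

Let $\mathcal F$ be the set of $C^3$ functions $f:\R\to\R$ with $f''$ and $f'''$ bounded. For $\mu,\nu\in\mathcal P$, define $d(\mu,\nu)$ to be the least nonnegative number such that
\begin{equation}\label{DefD}
|\mu(f)-\nu(f)|\,\leq\,\tfrac12\,|v(\mu)-v(\nu)|\,\|f''\|\,+\,d(\mu,\nu)\,\|f'''\|\qquad\text{for all }f\in\mathcal F\,.
\end{equation}
Thus $d$ measures the part of the discrepancy between two laws that their variances do not account for. We will not need a triangle inequality for it.

\begin{lemma}[Replacement]\label{LemSwap}
If $\mu,\nu\in\mathcal P$ and $a_3(\mu),a_3(\nu)\leq A$, then
\[
d(\mu,\nu)\,\leq\,\frac A3\qquad\text{and}\qquad d(T\mu,T\nu)\,\leq\,\frac{A^{b-1}}{b}\,d(\mu,\nu)\,.
\]
\end{lemma}

The second inequality is a contraction when the third moments are close to one. By the next lemma, they stay close to one for as long as the variance is small.

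\begin{lemma}[Moments]\label{LemMom}
For each integer $m\geq2$ and each $\epsilon>0$, there is a $\delta=\delta(m,\epsilon)>0$ such that the following holds for all $\mu\in\mathcal P$ and $n\geq0$. If $a_m(\mu)\leq1+\delta$ and $v(T^n\mu)\leq\delta$, then $a_m(T^k\mu)\leq1+\epsilon$ for $0\leq k\leq n$.
\end{lemma}

\subsection{Proof of Theorems~\ref{ThmMain} and~\ref{ThmUniv}}

\begin{proof}
We construct the limit in parts (a)--(b) and identify it in parts (c)--(e).\medskip

\noindent\textbf{(a) Iterating the contraction:} Define $\epsilon_0>0$ by $(1+\epsilon_0)^{b-1}=3/2$, and put $\delta_0:=\delta(3,\epsilon_0)$. Suppose that $\mu,\nu\in\mathcal P$ and $n\leq n'$ satisfy
\begin{equation}\label{Small}
a_3(\mu),\,a_3(\nu)\,\leq\,1+\delta_0\qquad\text{and}\qquad v(T^n\mu),\,v(T^{n'}\nu)\,\leq\,\delta_0\,.
\end{equation}
By Lemma~\ref{LemMom}, the laws $\mu,\ldots,T^n\mu$ and $\nu,\ldots,T^{n'}\nu$ all have $a_3\leq1+\epsilon_0$. By Lemma~\ref{LemSwap}, we have $d(\mu,T^{n'-n}\nu)\leq1$, and each of the next $n$ applications of $T$ to this pair multiplies $d$ by at most $\frac{3}{2b}\leq\frac34$. Hence
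\begin{equation}\label{Contract}
d\big(T^n\mu,T^{n'}\nu\big)\,\leq\,(3/4)^n\,.
\end{equation}

\noindent\textbf{(b) Convergence in law and property (IV):} Assume first that $R(r)<\delta_0$, and let $(\mu_n)$ and $(\nu_n)$ be $r$-critical. Then~(\ref{Small}) holds for $\mu_n$ and $\nu_{n'}$ once $n$ and $n'$ are large. For $f\in\mathcal F$, we obtain
\[
\big|(T^n\mu_n)(f)-(T^{n'}\nu_{n'})(f)\big|\,\leq\,\tfrac12\big|v(T^n\mu_n)-v(T^{n'}\nu_{n'})\big|\,\|f''\|+(3/4)^{\min(n,n')}\|f'''\|\,,
\]
and the right side vanishes as $n,n'\to\infty$. So $(T^n\mu_n)(f)$ is a Cauchy sequence, and its limit is the same for all $r$-critical sequences. The laws $T^n\mu_n$ have bounded second moments and are therefore tight. Since $\mathcal F$ contains $x\mapsto\cos tx$ and $x\mapsto\sin tx$, they converge weakly to a law $L_r$ that does not depend on the sequence.

For general $r$, choose $k$ with $R(r-k)<\delta_0$. By Remark~\ref{RemShift} and the continuity of $T$, every $r$-critical sequence satisfies
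\[
T^{n+k}\mu_{n+k}\,=\,T^k\big(T^n\mu_{n+k}\big)\quad\Longrightarrow\quad T^kL_{r-k}\,.
\]
Thus a common weak limit $L_r$ exists for every $r$. The same display with $k=1$ now gives $L_r=TL_{r-1}$, which is (IV). By Remark~\ref{RemPolymer}, $W_n^\omega(\beta_{n,r})\Longrightarrow L_r$. In particular, $L_r$ is carried by $[0,\infty)$.\medskip

\noindent\textbf{(c) Properties (I) and (II):} Let $(\mu_n)$ be the sequence of Remark~\ref{RemPolymer}. Given $m\geq 2$ and $\epsilon>0$, choose $k\geq0$ with $R(r-k)<\delta(m,\epsilon)$. Applying Lemma~\ref{LemMom} to the first $n-k$ steps and~(\ref{Basic}) to the last $k$ gives
\[
\limsup_{n\to\infty}\,a_m(T^n\mu_n)\,\leq\,(1+\epsilon)^{b^k}\,.
\]
As $m$ is arbitrary, uniform integrability shows that all moments and absolute moments of $T^n\mu_n$ converge to those of $L_r$, which are finite. This proves (I) and (II). When $r$ is sufficiently negative we may take $k=0$, so
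\begin{equation}\label{ToOne}
\lim_{r\to-\infty}a_m(L_r)\,=\,1\qquad\text{for every }m\geq 2\,.
\end{equation}
By (I) and Definition~\ref{DefCrit}, the second moment of $T^n\mu_n$ converges to that of $L_r$ for \textit{every} $r$-critical sequence. Weak convergence together with convergence of second moments is equivalent to convergence in $\rho_2$~\cite[Theorem~6.9]{Villani}, so Theorem~\ref{ThmUniv} follows.\medskip

\noindent\textbf{(d) Property (III):} For $r<0$, put $k:=\lfloor|r|^{1/2}\rfloor$. Since $L_r=T^kL_{r-k}$, we can write
\[
\mathbf W_r\,=\,\frac1{|\Gamma_k|}\sum_{p\in\Gamma_k}\prod_{e\in p}(1+X_e)\,,
\]
where the variables $1+X_e$ are i.i.d.\ with law $L_{r-k}$. This is a multilinear polynomial in the centered variables $X_e$, with constant term $1$ and linear part $S:=b^{-k}\sum_{e\in E_k}X_e$. Distinct monomials are orthogonal, so Lemma~\ref{LemVar}(ii) gives, as $r\to-\infty$,
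\[
|r|\,\E[S^2]=|r|R(r-k)\to\kappa^2\,,\qquad|r|\,\E\big[(\mathbf W_r-1-S)^2\big]=|r|\big(R(r)-R(r-k)\big)\to0\,.
\]
The third absolute moments of the $b^{2k}$ summands of $|r|^{1/2}S$ add up to $|r|^{3/2}b^{-k}\,\E|X_e|^3$. This tends to zero, because $\E|X_e|^3$ stays bounded by~(\ref{ToOne}). Lyapunov's central limit theorem now yields (III).\medskip

\noindent\textbf{(e) Uniqueness:} Let $\{L'_r\}$ be laws on $\R$ satisfying (I), (II), and (IV). Then $L'_r$ and $L_r$ have the same moments, so
\[
1\,\leq\,a_3(L'_{r-n})\,\leq\,a_4(L'_{r-n})\,=\,a_4(L_{r-n})\,\longrightarrow\,1\qquad\text{as }n\to\infty\,.
\]
Moreover, $T^nL'_{r-n}=L'_r$ has variance $R(r)$. The sequence $(L'_{r-n})_n$ is therefore $r$-critical, and part (b) gives $L'_r=L_r$.
\end{proof}

\begin{remark}
The array formulations in~\cite[Theorems~6.16 and~6.23]{Clark} follow as well. Theorem~6.23 there starts from i.i.d.\ centered variables $X^{(n)}_e\geq-1$ with variance~(\ref{VarScale}) and vanishing fourth moment. The laws $\mu_n$ of $1+X^{(n)}_e$ are then $r$-critical, so $\rho_2(T^{n-k}\mu_n,L_{r-k})\to0$ for each $k$, which is the assertion. Theorem~6.16 asks for a unique infinite array whose $k$th layer is i.i.d.\ with the moments of $\mathbf W_{r-k}-1$, each layer being obtained from the next by the centered form of~(\ref{DefT}). It exists by (IV) and Kolmogorov's extension theorem. Its law is unique by part (e), which uses only the parameters $r,r-1,r-2,\ldots$
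\end{remark}

\section{The three lemmas}\label{SecLemmas}

\subsection{Proof of Lemma~\ref{LemSwap}}

\begin{proof}
Expand $f\in\mathcal F$ to second order at $0$. The laws $\mu$ and $\nu$ have the same mean, so
\[
\Big|\mu(f)-\nu(f)-\tfrac12f''(0)\big(v(\mu)-v(\nu)\big)\Big|\,\leq\,\tfrac16\big(a_3(\mu)+a_3(\nu)\big)\|f'''\|\,.
\]
This gives $d(\mu,\nu)\leq A/3$.

For the second inequality, write $s:=1+v(\mu)$ and $t:=1+v(\nu)$. Change the laws of the $b^2$ independent inputs in~(\ref{DefT}) from $\mu$ to $\nu$, one at a time, in lexicographic order. When it is the turn of $W_{i,j}$, the output has the form $U+\frac1bPW_{i,j}$, where $(U,P)$ is independent of $W_{i,j}$ and $P$ is the product of the other inputs on branch $i$. Of these, $j-1$ have law $\nu$ and $b-j$ have law $\mu$. Thus
\[
\E[P^2]\,=\,t^{j-1}s^{b-j}\qquad\text{and}\qquad\E|P|^3\,\leq\,A^{b-1}\,.
\]
Condition on $(U,P)$ and apply~(\ref{DefD}) to the function $x\mapsto f(U+\frac1bPx)$. It follows that this replacement changes the expectation of $f$ at the output by at most
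\[
\frac{|s-t|\,t^{j-1}s^{b-j}}{2b^2}\,\|f''\|\,+\,\frac{A^{b-1}}{b^3}\,d(\mu,\nu)\,\|f'''\|\,.
\]
Sum over $i$ and $j$, using $|s-t|\sum_{j=1}^bt^{j-1}s^{b-j}=|s^b-t^b|$, to get
\[
\big|(T\mu)(f)-(T\nu)(f)\big|\,\leq\,\frac{|s^b-t^b|}{2b}\,\|f''\|\,+\,\frac{A^{b-1}}{b}\,d(\mu,\nu)\,\|f'''\|\,.
\]
Since $(s^b-t^b)/b=v(T\mu)-v(T\nu)$, this is the required bound.
\end{proof}

\subsection{Proof of Lemma~\ref{LemMom}}

\begin{proof}
We use induction on $m$. For $m=2$ we can take $\delta=\epsilon$, since $T$ does not decrease the variance.

Let $m\geq3$ and $q:=b^{1-m}$. For inputs of law $\nu\in\mathcal P$, the variables $Y_i:=\prod_j|W_{i,j}|$ are independent, with $\E[Y_i^\ell]=a_\ell(\nu)^b$. Expand $(Y_1+\cdots+Y_b)^m$ into $b^m$ products. Exactly $b$ of them are pure $m$th powers, and in the others every exponent is at most $m-1$. By~(\ref{Basic}),
\begin{equation}\label{MomRec}
a_m(T\nu)\,\leq\,q\,a_m(\nu)^b+(1-q)\,a_{m-1}(\nu)^{b^2}\,.
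\end{equation}
The map $x\mapsto qx^b+1-q$ fixes $1$ and has slope $b^{2-m}<1$ there. After decreasing $\epsilon$ if necessary, we therefore have $q(1+\epsilon)^b+1-q<1+\epsilon$. Choose $\epsilon'>0$ such that
\begin{equation}\label{Trap}
q(1+\epsilon)^b+(1-q)(1+\epsilon')^{b^2}\,\leq\,1+\epsilon\,,
\end{equation}
and put $\delta:=\min\{\epsilon,\delta(m-1,\epsilon')\}$.

Suppose that $a_m(\mu)\leq1+\delta$ and $v(T^n\mu)\leq\delta$. Since $a_{m-1}(\mu)\leq a_m(\mu)$, the induction hypothesis gives $a_{m-1}(T^k\mu)\leq1+\epsilon'$ for all $k\leq n$. The bound $a_m(T^k\mu)\leq1+\epsilon$ holds for $k=0$, and by~(\ref{MomRec}) and~(\ref{Trap}) it passes from $k$ to $k+1$ for every $k<n$.
\end{proof}

\subsection{Proof of Lemma~\ref{LemVar}}\label{SecVar}

\begin{proof}
We construct the inverse of $R$, starting from the approximation
\[
g(x)\,:=\,-\frac{\kappa^2}{x}+\eta\log\frac{x}{\kappa^2}\,,\qquad x>0\,.
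\]
With $y:=x/\kappa^2$, the binomial theorem gives $M(x)/x=1+y+(1-\eta)y^2+O(y^3)$ as $x\to0$. Hence $x/M(x)=1-y+\eta y^2+O(y^3)$, and
\[
g(M(x))-g(x)\,=\,\frac1y\Big(1-\frac{x}{M(x)}\Big)+\eta\log\frac{M(x)}{x}\,=\,1+O(x^2)\,.
\]
Since $M(x)-x\geq x^2/2$, for each $K>0$ there is a constant $C_K$ such that
\[
|g(M(x))-g(x)-1|\,\leq\,C_K\big(M(x)-x\big)\qquad\text{for }0<x\leq K\,.
\]
Put $G_k(x):=g(M^{-k}(x))+k$. Applying the last bound at the points $M^{-k}(x)\leq x\leq K$ gives a telescoping sum:
\[
\sum_{k\geq1}|G_k(x)-G_{k-1}(x)|\,\leq\,C_K\sum_{k\geq1}\big(M^{-k+1}(x)-M^{-k}(x)\big)\,\leq\,C_Kx\,.
\]
Thus $G:=\lim_kG_k$ exists on $(0,\infty)$. From $G_{k+1}\circ M=G_k+1$ and $G_0=g$, we get
\begin{equation}\label{Abel}
G\circ M\,=\,G+1\qquad\text{and}\qquad G(x)\,=\,g(x)+O(x)\quad\text{as }x\to0\,.
\end{equation}

Both $g$ and $M^{-1}$ are increasing and concave. So $G$ is nondecreasing and concave, and in particular continuous. By~(\ref{Abel}) it is unbounded above and below. It is also strictly increasing, since a nondecreasing concave function that is constant on an interval stays constant to the right of it. Hence $R:=G^{-1}$ is a strictly increasing convex function from $\R$ onto $(0,\infty)$.

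Property (i) is the first identity in~(\ref{Abel}), and (ii) holds because $xG(x)\to-\kappa^2$ as $x\to0$. Finally, uniformly for bounded $r$,
\[
\frac{\kappa^2}{x_{n,r}}=n-\eta\log n-r+O\Big(\frac{\log^2n}{n}\Big)\qquad\text{and}\qquad\log\frac{x_{n,r}}{\kappa^2}=-\log n+O\Big(\frac{\log n}{n}\Big)\,.
\]
Therefore $G(M^n(x_{n,r}))=n+G(x_{n,r})=r+O(n^{-1}\log^2n)$. The convex function $R$ is locally Lipschitz, so (iii) follows.
\end{proof}

\section{Rate of convergence}\label{SecRate}

The hypotheses of the next theorem are implied by those of~\cite[Theorem~7.3]{Clark}, where the rate is $n^{-\upsilon}$ for $\upsilon<\alpha/9$. We use one outside result, an inequality of Rio~\cite{Rio}: there is an absolute constant $c$ such that any two laws $\mu,\nu$ on $\R$ with finite second moments satisfy
\begin{equation}\label{RioIneq}
\rho_2(\mu,\nu)^2\,\leq\,c\,\sup\big\{|\mu(f)-\nu(f)|\,:\,f\in C^1(\R),\ f'\text{ is $1$-Lipschitz}\big\}\,.
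\end{equation}

\begin{theorem}\label{ThmRate}
Fix $\alpha\in(0,1)$ and $K>0$. There is a $C=C(b,\alpha,K)$ such that $\rho_2(T^n\mu,L_r)\leq Cn^{-\alpha/2}$ whenever $n\in\N$, $|r|\leq K$, and $\mu\in\mathcal P$ satisfies
\[
|v(\mu)-x_{n,r}|\,\leq\,Kn^{-2-\alpha}\qquad\text{and}\qquad\int|x-1|^3\,\mu(dx)\,\leq\,Kn^{-3/2}\,.
\]
\end{theorem}

\begin{proof}
All constants and thresholds below depend only on $b$, $\alpha$, and $K$. For bounded $n$, both laws have bounded second moments, so we may assume that $n$ is large. We have $v(\mu)=x_{n,r'}$ with $|r'-r|\leq K\kappa^{-2}n^{-\alpha}$, so Lemma~\ref{LemVar} gives $|v(T^n\mu)-R(r)|\leq Cn^{-\alpha}$.

Fix $k\geq 0$ with $R(K+1-k)\leq\delta_0$. For large $n$ we have $v(T^n\mu)\leq R(K+1)$, and hence $v(T^{n-k}\mu)\leq\delta_0$. By the third moment hypothesis and~(\ref{ToOne}), the laws $\mu$ and $L_{r-n}$ then satisfy~(\ref{Small}) with both exponents equal to $n-k$. We apply~(\ref{Contract}), followed by $k$ applications of Lemma~\ref{LemSwap} with $A=(1+\epsilon_0)^{b^k}$, to obtain $d(T^n\mu,L_r)\leq C(3/4)^n$.

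Now let $f'$ be $1$-Lipschitz. For $h>0$, put $f_h(x):=\E[f(x+hZ)]$, where $Z$ is standard normal. Then $\|f_h-f\|\leq h^2/2$, $\|f_h''\|\leq1$, and $\|f_h'''\|\leq1/h$. Applying~(\ref{DefD}) to $f_h$ yields
\[
|(T^n\mu)(f)-L_r(f)|\,\leq\,h^2+Cn^{-\alpha}+Ch^{-1}(3/4)^n\,.
\]
Take $h=1/n$ and use~(\ref{RioIneq}).
\end{proof}

\appendix

\section{Inverse temperature scaling}\label{AppBeta}

We check that~(\ref{Beta}) implies~(\ref{VarScale}); compare~\cite[Appendix~A]{Clark}. As $\beta\searrow0$, we have $\lambda(\beta)=\frac12\beta^2+\frac\tau6\beta^3+\frac{\tau'}{24}\beta^4+o(\beta^4)$. The variance of an edge weight is therefore
\[
e^{\lambda(2\beta)-2\lambda(\beta)}-1\,=\,\beta^2+\tau\beta^3+\Big(\frac12+\frac{7\tau'}{12}\Big)\beta^4+o(\beta^4)\,.
\]
For $\beta=\beta_{n,r}$, up to errors $o(n^{-2})$,
\[
\beta^2=x_{n,r}-\frac{\kappa^3\tau}{n^{3/2}}+\frac{\kappa^4}{n^2}\Big(\frac{3\tau^2}{2}-\frac{7\tau'}{12}-\frac12\Big)\,,\qquad\beta^3=\frac{\kappa^3}{n^{3/2}}-\frac{3\kappa^4\tau}{2n^2}\,,\qquad\beta^4=\frac{\kappa^4}{n^2}\,.
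\]
After substitution, every term other than $x_{n,r}$ cancels.

\end{document}
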